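# Inverse capacitance matrix of arbitrary planar arrays: Coulomb law and edge effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inverse capacitance matrix of any planar array of comparably sized conductors follows the unscreened Coulomb law, and we find the optimal order of the error. At large distance $r$ the relative error is at most of order $(\Lambda/r)\ln(r/\Lambda)$, where $\Lambda$ is the largest diagonal element of the capacitance matrix, expressed as a length. The bound is uniform in the number, shapes and positions of the islands. For disk-shaped quantum dots, $\Lambda$ is of the order of the diameter however narrow the barriers are. For finite square lattices we also derive the leading correction at any coupling strength. It contains a logarithmic edge term, which shows that neither the logarithm nor the linear dependence on $\Lambda$ can be improved.

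---

Single-electron transport through an array of small conductors is governed by the inverse capacitance matrix ${\bf P}={\bf C}^{-1}$. Its element $P_{ij}$ is the potential of island $j$ when island $i$ carries a unit charge (a soliton) and the others are neutral. If only nearest neighbor capacitances are kept, this potential decays exponentially [1]. Whan, White, and Orlando [2] computed the full matrix for $21\times1$ and $11\times11$ arrays of coplanar disks and found a potential close to the bare Coulomb form. They proposed this form for uniform dot arrays in general. In this letter we prove it, with a sharp error estimate, for ordered and disordered arrays alike.

For tunnel junction arrays, a crossover to the Coulomb law was obtained from continuum models by Likharev and Matsuoka [3] in one dimension (1D) and by Mooij and Schön [4] in two dimensions (2D). The 2D result is the thin film potential of Rytova and Keldysh [5]. Ioselevich and Sivak [6] treated infinite regular arrays, taking the Coulomb tail as a physical input, and Bascones *et al.* [7] studied chains of spheres numerically.

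The closest rigorous results concern $\bf C$ itself. Following work on periodic chains [8], Ammari and Thalhammer [9] proved that $|C_{ij}|$ is comparable to $1/(r\ln^2r)$ in chains and to $1/r^3$ in screens. Their arrays consist of infinitely many spheres and need not be periodic, but must have a minimum gap and no large voids. Such estimates hold up to constant factors and do not give the amplitude of $\bf P$ or its corrections. Mesoscale expansions [10] do give error terms, but require inclusions that are small compared with their spacing. We need none of these assumptions.

In our model the islands $S_1,\dots,S_N$ are disjoint compact sets in the space of points $X=(x,z)$, $x\in\mathbb R^2$. Each is a flat plate in the plane $z=0$ or a solid body, with Lipschitz boundary. Island $k$ contains a disk of radius $b$ in that plane, centered at $c_k$, and lies within distance $a$ of $c_k$. There are no other conductors. We set $4\pi\epsilon=1$, so that capacitances are lengths, and write

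$$r_{ij}=|c_i-c_j|,\qquad \Lambda=\max_k C_{kk}.$$

Our main result is that, for all $i\neq j$,

$$\boxed{\;\Big|P_{ij}-\frac1{r_{ij}}\Big|\le K\,\frac{\Lambda}{r_{ij}^2}\,\ln\Big(2+\frac{r_{ij}}{\Lambda}\Big)\;}\tag{1}$$

*where $K$ depends only on $a/b$. If all centers lie within distance $\Lambda$ of a straight line, the logarithm can be omitted.*

To prove Eq. (1) we use the variational form of electrostatics. The sign $\lesssim$ denotes inequality up to a factor depending only on $a/b$, and $\|\cdot\|_A$ is the $L^2$ norm on $A$ (on all space if $A$ is omitted). Let $H$ be the space of finite energy potentials vanishing at infinity, with

$$\langle u,v\rangle=\frac1{4\pi}\int\nabla u\cdot\nabla v\,d^3X .$$

Let $V$ be the closed subspace of potentials $v$ that take a constant value $v_k$ on each $S_k$. We write $\Pi$ and $\Pi^\perp$ for the orthogonal projections onto $V$ and $V^\perp$. The soliton potential $U_i\in V$ is defined by $\langle U_i,v\rangle=v_i$ for all $v\in V$, and $P_{ij}=(U_i)_j$. The coefficient $C_{kk}$ is the minimum of $\langle v,v\rangle$ subject to $v_l=\delta_{kl}$. It is at least the capacitance $2b/\pi$ of the inscribed disk, so $a\lesssim\Lambda$.

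The minimizer for $C_{kk}$ lies between 0 and 1. Multiplying it by a cutoff gives $\varphi_k\in V$, equal to $\delta_{kl}$ on $S_l$ and supported in the ball $B_k=B(c_k,2a)$, with $\|\nabla\varphi_k\|^2\lesssim\Lambda$. The inscribed disks are disjoint, so these balls have bounded overlap. For locally Lipschitz $f$ we define

$$Tf=\sum_k\,[f-f(c_k)]\,\varphi_k .$$

Then $f-Tf$ is constant on every island, and each term of $Tf$ obeys

$$\big\|\nabla\big([f-f(c_k)]\varphi_k\big)\big\|\lesssim a\sqrt\Lambda\,\sup_{B_k}|\nabla f|.\tag{2}$$

An element $w\in V^\perp$ is the potential of induced charges that are neutral on each island. It is harmonic off the islands, and $\langle w,f\rangle=\langle w,Tf\rangle$ for locally Lipschitz $f\in H$. Take for $f$ the potential of a unit charge on a small sphere around $X$, with $|z|\ge3a$. The mean value property and Eq. (2) give

$$w(X)=\Big\langle w,\,T\frac1{|\,\cdot-X|}\Big\rangle,\qquad|\nabla w(X)|\lesssim\sum_k\frac{p_k}{|X-c_k|^3},\qquad p_k=a\sqrt\Lambda\,\|\nabla w\|_{B_k}.\tag{3}$$

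We first show that the collective response of the array has the same $1/r^3$ range as a single dipole. Put $\ell=M\Lambda$, where $M$ is a large constant depending only on $a/b$. For $m\in\mathbb Z^2$, let $Q_m$ and $Q_m^*$ be the cubes of sides $2\ell$ and $6\ell$ centered at $(\ell m,0)$. Let $\kappa(m)=(1+|m|)^{-3}$. We claim that for every $h\in H$,

$$\|\nabla\Pi^\perp h\|_{Q_m^*}\lesssim\sum_n\kappa(m-n)\,\|\nabla h\|_{Q_n^*}.\tag{4}$$

Take $\ell$ as the unit of length, so that $\Lambda=1/M$. For large $M$ we have $4a\le1$ and $3a\le\sqrt\Lambda\le1$. Until $M$ is fixed, no implied constant depends on it. Write

$$w=\Pi^\perp h,\qquad E_m=\|\nabla w\|_{Q_m},\qquad \bar E=\kappa*E,\qquad \gamma_m=\|\nabla h\|_{Q_m^*}.$$

Assign each island to the nearest lattice point $n$. The number assigned to $n$ is $\lesssim a^{-2}$, and for these islands $\sum p_k^2\lesssim a^2\Lambda E_n^2$ and $\sum p_k\lesssim\sqrt\Lambda E_n$.

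For $X\in Q_m^*$, the islands with $|n-m|>10$ therefore contribute $\lesssim\sqrt\Lambda\,\bar E_m$ to the sum in Eq. (3). For the remaining islands we use the Cauchy–Schwarz inequality with

$$\sum_k|X-c_k|^{-3}\lesssim\frac1{a^2|z|},\qquad\int|X-c_k|^{-3}d^2x=\frac{2\pi}{|z|}.$$

The square of their contribution, integrated over $x$, is then $\lesssim\Lambda\bar E_m^2/z^2$. Integration over $z$ gives, for $3a\le t\le1$,

$$\|\nabla w\|_{Q_m^*\cap\{|z|>t\}}\lesssim(\Lambda/t)^{1/2}\bar E_m .\tag{5}$$

The cubes $Q_n$ cover the slab $|z|\le1$, so we also have $\|\nabla w\|_{Q_m^*}\lesssim\bar E_m$.

Now set $t=\sqrt\Lambda$ and $y=w-h-c$, choosing the constant $c$ so that $y$ has zero mean on $Q_m^*\cap\{z>t\}$. The function $y$ is constant on each island. Its $L^2$ norm on every horizontal section of $Q_m^*$ is

$$\lesssim\|\nabla y\|_{Q_m^*\cap\{|z|>t\}}+\sqrt t\,\|\nabla y\|_{Q_m^*}\lesssim\gamma_m+\Lambda^{1/4}\bar E_m .\tag{6}$$

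For $z\ge t$ the first inequality follows from the Poincaré and trace inequalities, and for lower sections from integrating $\partial_zy$ downward. The second follows from Eq. (5).

Let $\eta\ge0$ be a cutoff of bounded slope, equal to 1 on $Q_m$ and supported in the concentric cube of side 4. Then

$$v=\eta y-\sum_ky_k\,[\eta-\eta(c_k)]\,\varphi_k$$

belongs to $V$, so $\langle w,v\rangle=0$. Only balls $B_k\subset Q_m^*$ contribute to $v$. For these, $\sum a^2y_k^2$ is $\lesssim$ the integral of $y^2$ over the section $z=0$. Expanding $\langle w,v\rangle=0$ and using Eqs. (2) and (6), we find

$$E_m^2\le\int\eta|\nabla w|^2\lesssim\bar E_m\big(\gamma_m+\Lambda^{1/4}\bar E_m\big).$$

Hence $E\lesssim M^{-1/8}\bar E+M^{1/8}\gamma$. We convolve with $\kappa$ and use $\kappa*\kappa\lesssim\kappa$, as in the theory of matrices with power law decay [11]:

$$\bar E\lesssim M^{-1/8}\bar E+M^{1/8}\kappa*\gamma .$$

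Since $\bar E$ is finite, we can fix $M$ so large that the first term on the right is absorbed on the left. This proves Eq. (4).

We next relate the potential of one island to the field around it. Call $u\in V$ *neutral* in an open ball if $\langle u,v\rangle=0$ for all $v\in V$ compactly supported there. Suppose that $u$ is neutral in $B=B(c_j,R)$, with $b\le R\le\ell$, and let $\bar u$ be its mean over $\partial B$. We claim that

$$|u_j-\bar u|\lesssim\frac{\sqrt\Lambda}{R}\,\|\nabla u\|_B.\tag{7}$$

The proof is De Giorgi's iteration [12], stopped at the size of an island. Take $R=1$, so that $\Lambda\gtrsim1$, and subtract $\bar u$ from $u$. On $B$ define the measure

$$d\mu=\big[1+a^{-1}{\bf 1}_{|z|<3a}+\delta(z)\big]\,d^3X .$$

It is a superposition of area measures on horizontal planes, with bounded total weight. The $L^4$ trace inequality on each plane gives $(\int f^4d\mu)^{1/2}\lesssim\|\nabla f\|^2$ for $f\in H$. By the Poincaré inequality and extension from $B$, also $(\int u^4d\mu)^{1/2}\lesssim\|\nabla u\|_B^2$.

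For a level $t>0$ to be chosen, put

$$\delta_n=2^{-n},\quad B^n=B\Big(c_j,\frac{1+\delta_n}2\Big),\quad t_n=t(1-\delta_n),\quad J_n=\int_{B^n}(u-t_n)_+^4\,d\mu .$$

Suppose $\delta_n\ge100a$, and let $y=(u-t_{n+1})_+$. Let $\eta$ fall linearly from 1 to 0 across the middle third of the shell $B^n\setminus B^{n+1}$. Then $\hat\eta=\eta-T\eta$ lies in $V$, equals 1 on $B^{n+1}$, and is compactly supported in $B^n$.

Each $k$ that contributes to $T\eta$ has $B(c_k,5a)\subset B^n$. Let $y_*$ be the largest value of $y$ on the islands meeting $B(c_k,3a)$. The function $(y-y_*)_+$ vanishes on those islands and is subharmonic in that ball. To see this, test neutrality with $\zeta\min\{1,(y-y_*)_+/\sigma\}$, for a cutoff $\zeta\ge0$, and let $\sigma\to0$. We bound $(y-y_*)_+$ by its volume average and $y_*$ by an average over an inscribed disk. This gives

$$\sup_{B_k}y^2\lesssim a^{-2}\int_{B(c_k,5a)}y^2\,d\mu .$$

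In particular $\hat\eta^2y\in V$. Testing neutrality with this function and using Eq. (2), we obtain

$$J_{n+1}^{1/2}\lesssim\|\nabla(\hat\eta y)\|^2=\int y^2|\nabla\hat\eta|^2\lesssim\frac{\Lambda}{\delta_n^2}\int_{B^n}y^2d\mu\lesssim\frac{\Lambda J_n}{t^2\delta_n^4}.$$

Thus $J_{n+1}\le K_1\Lambda^2t^{-4}\,256^nJ_n^2$ for a constant $K_1$. Choose $t^4=256K_1\Lambda^2J_0$ (if $J_0=0$, then $u_j\le0$ already). Induction gives $J_n\le\delta_n^8J_0$ up to and including the first $n$ with $\delta_n<100a$. For that $n$,

$$\pi b^2(u_j-t)_+^4\le J_n\lesssim a^2J_0 .$$

Hence $u_j\lesssim\sqrt\Lambda\,J_0^{1/4}\lesssim\sqrt\Lambda\,\|\nabla u\|_B$. The same argument for $-u$ completes the proof of Eq. (7).

This estimate lets us replace each soliton exactly by a charge cloud of radius $R$. Write $r=r_{ij}$ and take $R=\min(r/2,\ell)$. The function $g_j=\min(|X-c_j|^{-1},R^{-1})$ satisfies $\langle g_j,u\rangle=\bar u$. By Eq. (7) and the Hahn–Banach theorem, there is an $f_j\in H$ with

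$$|\langle f_j,v\rangle|\lesssim\frac{\sqrt\Lambda}R\,\|\nabla v\|_{B(c_j,R)}\qquad\text{for all }v\in H,\tag{8}$$

such that $G_j=g_j+f_j$ satisfies $\langle G_j,u\rangle=u_j$ whenever $u$ is neutral in $B(c_j,R)$. Define $G_i$ in the same way. The two balls are disjoint, so $U_i$ is neutral in $B(c_j,R)$ and $\Pi G_j$ is neutral in $B(c_i,R)$. Therefore

$$P_{ij}=\langle G_j,U_i\rangle=(\Pi G_j)_i=\langle G_i,\Pi G_j\rangle.\tag{9}$$

If $r\le20\ell$, the Cauchy–Schwarz inequality gives $|P_{ij}|\lesssim1/R+\Lambda/R^2\lesssim\Lambda/r^2$. Since also $1/r\lesssim\Lambda/r^2$, Eq. (1) holds in this range, even without the logarithm.

For $r>20\ell$, take $R=\ell=1$ and put $\rho_j(X)=1+|X-c_j|$. Applying Eq. (8) to Coulomb kernels shows that $|f_j|\lesssim\rho_j^{-2}$ and $|\nabla f_j|\lesssim\rho_j^{-3}$ outside $B(c_j,2)$. Applying it to $f_j$ gives $\|\nabla f_j\|\lesssim1$, and so $\|f_j\|_{L^6}\lesssim1$. Since $\langle g_i,g_j\rangle=1/r$, Eqs. (8) and (9) yield

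$$P_{ij}=\frac1r-\langle\Pi^\perp G_i,G_j\rangle+O(r^{-2}).\tag{10}$$

Let $\theta=(1-{\rm dist}(X,\bigcup_k S_k))_+$ and $h_j=Tg_j+\theta f_j$. Then $G_j-h_j\in V$. By Eq. (2) and the bounds on $f_j$, both terms of $h_j$ have gradient norm $\lesssim\rho_j(m)^{-2}$ on $Q_m^*$. The same holds with $i$ in place of $j$. Since $\kappa*\rho_i^{-2}\lesssim\rho_i^{-2}$, Eq. (4) gives

$$\|\nabla\Pi^\perp G_i\|_{Q_m^*}+\|\nabla\Pi^\perp g_i\|_{Q_m^*}\lesssim\rho_i(m)^{-2}.\tag{11}$$

Consequently

$$|\langle\Pi^\perp G_i,G_j\rangle|=|\langle\Pi^\perp G_i,h_j\rangle|\lesssim\sum_m\rho_i(m)^{-2}\rho_j(m)^{-2},$$

where only points $m$ within a bounded distance of an island contribute. The sum over all of $\mathbb Z^2$ is $\lesssim r^{-2}\ln r$. The sum over a strip of bounded width is $\lesssim r^{-2}$. This proves Eq. (1) and its 1D version.

For disk-shaped quantum dots, the barrier width drops out of Eq. (1) altogether. Let the islands be coplanar disks with radii between $b$ and $a$. Put $d_l(X)={\rm dist}(X,S_l)$ and $d'=\min(a,\min_{l\ne k}d_l)$. As a trial function for $C_{kk}$, take $d'/(d_k+d')$ times a cutoff supported in $B_k$. The gradient of this ratio is at most $1/(d_k+d')$, so

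$$C_{kk}\lesssim a+\sum_{l\ne k,\ r_{kl}\le4a}\ \int_{B_k}\frac{d^3X}{(d_k+d_l)^2}.$$

The number of terms is bounded. For each term, put the $x_1$ axis through the two centers, with the origin in the gap. The disks lie on opposite sides of $x_1=0$, so $d_k+d_l\ge\varrho\equiv(x_1^2+z^2)^{1/2}$. On $B_k$ we also have

$$d_k+d_l\ge|X-c_k|+|X-c_l|-r_{kl}\ge\sqrt{r_{kl}^2+4x_2^2}-r_{kl}\gtrsim x_2^2/a .$$

Each integral is therefore

$$\lesssim\int_{-2a}^{2a}dx_2\int_0^{6a}\frac{\varrho\,d\varrho}{(\varrho+x_2^2/a)^2}\lesssim a,$$

because the singularity at $x_2=0$ is only logarithmic. Thus $\Lambda$ is comparable to $a$. For *every* arrangement of disjoint coplanar disks of diameter $D$, we obtain in SI units

$$\big|4\pi\epsilon\,r_{ij}P_{ij}-1\big|\le K_0\,\frac D{r_{ij}}\ln\Big(2+\frac{r_{ij}}D\Big),\tag{12}$$

with an absolute constant $K_0$. For straight chains the logarithm is absent.

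This establishes the off-diagonal formula of Ref. [2] at large distance and connects it with the tunnel junction results [3–6]. Both kinds of array obey Eq. (1). Parallel plate junctions of thickness $d$ have $\Lambda\sim a^2/d$, which is the order of the 2D crossover length in Ref. [6]. Coplanar disks cannot produce such a long length, however closely they are packed.

We now turn to regular 2D arrays, where the leading correction can be found exactly. Let the centers fill an $n_1\times n_2$ rectangle of a square lattice with spacing $s$. Let the islands be translates of one island $S$, which has the symmetries of the square and lies inside the column $Y=(-s/2,s/2)^2\times\mathbb R$. As in periodic homogenization [13], we define the polarizability per unit area by a cell problem:

$$\chi=\frac1{4\pi s^2}\min\Big\{\int_Y|\nabla\psi|^2:\ \psi=x_1\text{ on }S,\ \ \psi=0\text{ at }x_1=\pm\frac s2\Big\}>0.\tag{13}$$

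Our second result is

$$\boxed{\;P_{ij}=\frac1{r_{ij}}-\chi s^2\sum_{k\ne i,j}\frac{(c_k-c_i)\cdot(c_k-c_j)}{r_{ki}^3\,r_{kj}^3}+O\Big(\frac s{r_{ij}^2}\Big)\;}\tag{14}$$

*where the implied constant depends on the unit cell, but not on $n_1$, $n_2$, $i$ or $j$.* No weak coupling is assumed.

In the proof we set $s=1$, label the islands by their centers $k\in\mathbb Z^2$, and let all constants depend on the cell. Only $r>20\ell$ needs attention. Put $w=\Pi^\perp g_i$ and $u=g_i-w\in V$. By Eqs. (8) and (11), the terms containing $f_i$ or $f_j$ in Eq. (10) are $O(r^{-2})$, so

$$P_{ij}=1/r-\langle w,g_j\rangle+O(r^{-2}).\tag{15}$$

By Eqs. (3) and (11), $\nabla w$ and $\nabla u$ have norm $\lesssim\rho_i(k)^{-2}$ on every unit cube in the column $Y+k$.

We also need a bound on $W(k)=w(k,\ell)$. With $\rho_*=\min(\rho_i,\rho_j)$, it reads

$$|W(k)-W(c_j)|\lesssim\big[\rho_i(k)^{-2}+r^{-2}\big]\ln\big(1+\rho_*(k)\big).\tag{16}$$

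To obtain it, note that the first formula of Eq. (3) gives

$$|W(k)|\lesssim\sum_l\rho_i(l)^{-2}(1+|k-l|)^{-2}\lesssim\rho_i(k)^{-2}\ln\big(1+\rho_i(k)\big).$$

This suffices when $\rho_j(k)\ge r/4$. Otherwise we apply the same formula to the difference of the two Coulomb kernels. The islands with $\rho_j(l)\le2\rho_j(k)$ contribute $\lesssim r^{-2}\ln(1+\rho_j(k))$. On the other islands the difference has gradient $\lesssim\rho_j(k)\rho_j(l)^{-3}$. They contribute $\lesssim r^{-2}+\rho_j(k)r^{-3}\ln r$, which obeys the same bound. This proves Eq. (16).

Let $\psi_1$ be the minimizer in Eq. (13), and let $\psi_2$ be its image under $x_1\leftrightarrow x_2$. By uniqueness, $\psi_1$ is odd in $x_1$ and even in $x_2$. Its periodic extension is therefore harmonic across the cell walls, by reflection. It is bounded, and separation of variables shows that it decays exponentially in $|z|$, together with its gradient.

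Write $\tau(x_2,z)=\partial_1\psi_1(\frac12,x_2,z)$. If $v$ is constant on $S$, we subtract that constant and integrate by parts to get

$$\int_Y\nabla\psi_1\cdot\nabla v=\int\tau\,\big[v(\tfrac12,x_2,z)-v(-\tfrac12,x_2,z)\big]\,dx_2\,dz .$$

The choice $v=x_1-\psi_1$ shows that $\int\tau=-4\pi\chi$. For $\alpha=1,2$, let $A_\alpha v(k)$ be the average of $v$ over the wall between cells $k$ and $k+e_\alpha$, with weight $-\tau/(4\pi\chi)$. Put $\Delta_\alpha v(k)=A_\alpha v(k)-A_\alpha v(k-e_\alpha)$. Then for every occupied cell,

$$\frac1{4\pi}\int_{Y+k}\nabla\psi_\alpha\cdot\nabla u=-\chi\,\Delta_\alpha u(k).\tag{17}$$

Define $\xi(k)=-(k-c_j)/|k-c_j|^3$ at occupied sites $k\ne c_j$, and $\xi(k)=0$ at all other sites. Interpolate $\xi$ bilinearly in $x$. On cell $k$ we have $|\nabla\xi|\lesssim\omega_k$, where

$$\omega_k=\rho_j(k)^{-3}+\rho_j(k)^{-2}e^{-\beta_k}$$

and $\beta_k$ is the distance from $k$ to the perimeter of the rectangle. These weights satisfy

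$$\sum_{k\in\mathbb Z^2}\omega_k\big[\rho_i(k)^{-2}+r^{-2}\big]\ln\big(1+\rho_*(k)\big)\lesssim r^{-2}.\tag{18}$$

Indeed, $\sum\omega_k\ln(1+\rho_j)\lesssim1$, because the perimeter consists of four straight segments. This handles the term $r^{-2}$, and also the term $\rho_i^{-2}$ where $\rho_i\ge\rho_j$. Where $\rho_i<\rho_j$, we use $\omega_k\rho_i^{-2}\lesssim r^{-2}(\rho_i^{-3}+\rho_i^{-2}e^{-\beta_k})$ and sum around $c_i$ in the same way.

Now put

$$\Psi=\xi_1\psi_1+\xi_2\psi_2,\qquad\Psi'=\sum_{k\ \rm occupied}\big[g_j-g_j(k)-\xi(x)\cdot(x-k)\big]\varphi_k .$$

Then $g_j-\Psi-\Psi'\in V$, so this function is orthogonal to $w$. By Eq. (2), the $k$th term of $\Psi'$ has gradient norm $\lesssim\omega_k$, and Eq. (18) gives $\langle w,\Psi'\rangle=O(r^{-2})$. The quantity $\langle g_i,\Psi\rangle$ is the mean of $\Psi$ over a sphere of radius $\ell$ around $c_i$, so it is also $O(r^{-2})$. Hence $\langle w,g_j\rangle=-\langle u,\Psi\rangle+O(r^{-2})$.

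In each column we replace $\xi(x)$ by $\xi(k)$. By the exponential decay of $\psi_\alpha$, this changes the integral over the column by $O(\omega_k\rho_i(k)^{-2})$. Equations (17) and (18) then give

$$\langle w,g_j\rangle=\chi\sum_{k,\alpha}\xi_\alpha(k)\big[\Delta_\alpha g_i(k)-\Delta_\alpha w(k)\big]+O(r^{-2}).\tag{19}$$

Summation by parts turns the sum containing $w$ into

$$\sum_{k,\alpha}\big[\xi_\alpha(k)-\xi_\alpha(k+e_\alpha)\big]\big[A_\alpha w(k)-W(c_j)\big].$$

The Poincaré and trace inequalities along the column, with the decay of $\tau$, give $|A_\alpha w(k)-W(k)|\lesssim\rho_i(k)^{-2}$. This sum is therefore $O(r^{-2})$, by Eqs. (16) and (18).

Finally, Taylor expansion gives

$$\Delta_\alpha g_i(k)=-\frac{(k-c_i)_\alpha}{|k-c_i|^3}+O\big(\rho_i(k)^{-3}\big),$$

with the first term omitted at $k=c_i$. Since $\sum\rho_j^{-2}\rho_i^{-3}\lesssim r^{-2}$, Eqs. (15) and (19) prove Eq. (14).

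As an example, let $i$ and $j$ be opposite corners of an $n\times n$ array, and let $\hat e$ be the unit vector from $c_i$ to $c_j$. For $r_{ki}<r/4$,

$$\frac{c_k-c_j}{r_{kj}^3}=-\frac{\hat e}{r^2}+O\Big(\frac{r_{ki}}{r^3}\Big).$$

Up to $O(s/r^2)$, these islands add to $P_{ij}$ the amount

$$\frac\chi{r^2}\int_s^{r/4}\frac{d\varrho}\varrho\int_{-\pi/4}^{\pi/4}\cos\vartheta\,d\vartheta .$$

The opposite corner contributes equally, and the rest of the array contributes $O(s/r^2)$. Therefore

$$P_{ij}=\frac1r+2\sqrt2\,\chi\,\frac{\ln(r/s)}{r^2}+O\Big(\frac s{r^2}\Big).\tag{20}$$

In a large array the neutral islands thus *enhance* the interaction between the corners. An overshoot of the Coulomb law has been seen numerically in chains [3,7]. The logarithmic term comes from the edges of a 2D array and is absent from the infinite film potential [4,5]. Equation (20) applies to the disk lattice of Ref. [2], so the logarithm in Eqs. (1) and (12) cannot be removed.

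The factor $\Lambda$ in Eq. (1) is also optimal. Take cubes of side $L$ with gaps $d\le L$. The energy in the gaps alone gives $\chi\ge L^2/(16\pi d)$. The trial function $(1-{\rm dist}(X,S_k)/d)_+$ gives $\Lambda\le26L^2/(4\pi d)$. Hence $\chi\ge\Lambda/104$. As $n\to\infty$, Eq. (20) attains the bound (1) up to an absolute factor, however small $d/L$ is.

Real dots lie close to the surface of a substrate. For flat islands at the interface between two half spaces with permittivities $\epsilon_1$ and $\epsilon_2$, the familiar image argument applies. The uniform medium potential is even in $z$, so its normal derivative vanishes on the interface outside the islands, and it also solves the two-medium problem. All our results for flat islands then hold with $\epsilon=(\epsilon_1+\epsilon_2)/2$.

We close with a consequence for transport simulations, whose tunneling rates depend on the island potentials. Consider $N\ge2$ equal disks, each with at most one excess electron or hole. Summing Eq. (12) shows that the point charge formula gives the potential produced on any dot by all the other charges to within $O(e\ln^2N/\epsilon D)$. In a straight chain the error is $O(e/\epsilon D)$. The potentials themselves can be of order $e\sqrt N/\epsilon D$ and $e\ln N/\epsilon D$, respectively. We have not evaluated $K$ or $K_0$, so our bounds fix the order of the error, and accurate values for neighboring dots still require a numerical calculation.

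---

[1] N. S. Bakhvalov, G. S. Kazacha, K. K. Likharev, and S. I. Serdyukova, Sov. Phys. JETP **68**, 581 (1989).

[2] C. B. Whan, J. White, and T. P. Orlando, Appl. Phys. Lett. **68**, 2996 (1996); arXiv:cond-mat/9607100.

[3] K. K. Likharev and K. A. Matsuoka, Appl. Phys. Lett. **67**, 3037 (1995).

[4] J. E. Mooij and G. Schön, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).

[5] N. S. Rytova (1967), English translation in arXiv:1806.00976; L. V. Keldysh, JETP Lett. **29**, 658 (1979).

[6] A. S. Ioselevich and V. V. Sivak, arXiv:1509.08596.

[7] E. Bascones, J. A. Trinidad, V. Estévez, and A. H. MacDonald, arXiv:0709.3724.

[8] H. Ammari, S. Barandun, J. Qiu, and A. Uhlmann, arXiv:2607.04971.

[9] H. Ammari and C. Thalhammer, arXiv:2611.16978.

[10] V. Maz'ya, A. Movchan, and M. Nieves, arXiv:1005.4351; M. J. Nieves, arXiv:1607.06347.

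[11] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 461 (1990).

[12] E. De Giorgi, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) **3**, 25 (1957).

[13] A. Bensoussan, J.-L. Lions, and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, Amsterdam, 1978).
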